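\documentclass[11pt,a4paper]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}
\renewcommand{\thethm}{\Alph{thm}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{conventions}{Conventions}

\newcommand{\BA}{\mathbb A}
\newcommand{\BC}{\mathbb C}
\newcommand{\BN}{\mathbb N}
\newcommand{\BP}{\mathbb P}
\newcommand{\BQ}{\mathbb Q}
\newcommand{\BZ}{\mathbb Z}
\newcommand{\OO}{\mathcal O}
\newcommand{\mm}{\mathfrak m}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Bl}{Bl}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\MV}{MV}
\DeclareMathOperator{\rk}{rk}
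\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\pr}{pr}

\title{On the Behrend function of arbitrary fat points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The Behrend function of a fat point $X\subset\BA^N$ is a single integer $\nu_X$. Explicit formulas for it have been available mainly for monomial ideals and for normal ideals in two variables. We prove closed formulas, in every dimension, for two non-monomial classes. The first consists of all products of curvilinear ideals; this extends the theorem of Graffeo and Ricolfi on towers and solves the problem they left open in dimension $3$. The second consists of the ideals generated by any number of general polynomials with prescribed monomials; here $\nu_X$ is a sum of products of mixed volumes and lattice indices. We also prove two formulas valid for every fat point. One uses initial forms. The other shows that $\nu_X$ is the number of irreducible factors of a polynomial written down from residues of the equations of $X$.
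\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Overview and aim}
Behrend \cite{Beh} attached to each $\BC$-scheme $X$ of finite type a constructible function $\nu_X$. He proved that, when $X$ is proper and has a symmetric obstruction theory, its virtual count is the Euler characteristic weighted by $\nu_X$. If $X\subset \BA^N$ is a \emph{fat point}, that is, a scheme with one point, then $\nu_X$ is the sum of the multiplicities of the components of the normal cone $C_X=C_{X/\BA^N}$. It is called the \emph{Behrend number} of $X$.

Graffeo and Ricolfi \cite{GR} began the systematic study of this number. Their Theorem A gives the length and the Behrend number of a \emph{tower}, which is a product of nested curvilinear ideals in $\BC[x,y]$. They also treat products of towers and normal monomial ideals in two variables, and they express $\nu_X$ in general through the normalisation of $\Bl_X\BA^N$. In \cite[\S 8]{GR} they show that an unexpected component appears for a product of two curvilinear ideals in three variables, and they leave the extension to that dimension open.

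Polini, Sammartano and Ulrich \cite{PSU} have since computed $\nu_X$ for all monomial fat points. They also give formulas for normal ideals in terms of Rees valuations, which are explicit in two variables, and for homogeneous ideals that are integral over their lowest degree part. Rezaee \cite{Rez} independently treated monomial schemes, including those of positive dimension. The formulas of these three papers that apply to every fat point take as input either the Rees valuations with their residue degrees or a primary decomposition of $C_X$.

Our aim is to compute $\nu_X$ from the equations of $X$, in any dimension, when they are not monomials.

\subsection{Main results}
We start with towers. Let $N\geq2$ and let $Z_1,\dots,Z_s\subset\BA^N$ be curvilinear subschemes supported at the origin. Repetitions and the reduced point are allowed. Let $\mathcal T$ be the finite set of nonempty subschemes contained in some $Z_k$, and for $W\in\mathcal T$ let $m_W$ be the number of indices $k$ with $W\subset Z_k$. Define a subset of $\mathcal T$ by
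\[
\mathcal W=\begin{cases}
\{Z_k\mid 1\leq k\leq s\}&\text{if }N=2,\\
\{Z_j\cap Z_k\mid 1\leq j\leq k\leq s\}&\text{if }N\geq3.
\end{cases}
\]
We write $\ell$ for the length of a finite scheme.

\begin{thm}[Proposition \ref{prop:length} and Theorem \ref{thm:towers}]\label{A}
The ideal $I_{Z_1}\cdots I_{Z_s}$ is normal. If $X$ is the fat point it defines, the components of the exceptional divisor of $\Bl_X\BA^N$ are in bijection with $\mathcal W$, and
\[
\ell(X)=\sum_{W\in\mathcal T}\binom{m_W+N-1}{N},\qquad
\nu_X=\sum_{W\in\mathcal W}\sum_{k=1}^s\ell(W\cap Z_k).
\]
\end{thm}

For $N=2$ and $Z_1\subsetneq\dots\subsetneq Z_s$ this is \cite[Thm.~A]{GR}.

Our second result is a theorem of Bernstein--Kouchnirenko type. Fix nonempty finite sets $A_1,\dots,A_r\subset\BN^N\smallsetminus\{0\}$. For $w\in\BQ_{>0}^N$, let $h_i$ be the minimum of $\langle w,-\rangle$ on $A_i$, and let $A_i^w\subset A_i$ be the subset where it is attained. Put
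\begin{equation}\label{eq:B}
S=\{i\mid h_i<1\},\qquad
B_i=\begin{cases}A_i^w&\text{if }h_i<1,\\ A_i^w\cup\{0\}&\text{if }h_i=1,\\ \{0\}&\text{if }h_i>1.\end{cases}
\end{equation}
For $J\subset\{1,\dots,r\}$, let $L_J\subset\BZ^N$ be the lattice generated by the sets $B_i-B_i$ with $i\in J$. Let $\overline L_J$ be its saturation, and put $\delta(J)=\rk L_J-|J|$. We call $w$ \emph{admissible} if
\begin{equation}\label{eq:adm}
\delta(J)\geq0\ \text{ for all }J\subset S,\qquad\text{and}\qquad\delta(J)\geq N-r\ \text{ for all }J.
\end{equation}
There are finitely many admissible weights. For each of them there is a largest $J_0\subset S$ with $\delta(J_0)=0$ and a smallest $J_1\supset J_0$ with $\delta(J_1)=N-r$; see Section \ref{sec:adm}. With $\MV$ denoting the lattice mixed volume, set
\begin{equation}\label{eq:mu}
\mu(w)=\MV_{\overline L_{J_0}}(B_i\mid i\in J_0)\cdot
\bigl[\overline L_{J_1}:\overline L_{J_0}+L_{J_1}\bigr]\cdot
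\MV_{\BZ^N/\overline L_{J_1}}(B_i\mid i\notin J_1).
\end{equation}

\begin{thm}[Theorem \ref{thm:sparse}]\label{B}
Let $f_1,\dots,f_r$ be general polynomials with exponents in $A_1,\dots,A_r$ respectively. If they define a fat point $X$ at the origin, then
\[
\nu_X=\sum_{w\text{ admissible}}\mu(w).
\]
\end{thm}

If each $A_i$ is a single point, this recovers the Behrend number of every monomial fat point. If $r=N$, it recovers the multiplicity at the origin of a general square system.

The next two results need no hypothesis. Let $f_1,\dots,f_r$ be any nonzero polynomials defining a fat point $X$ at the origin, and let $T=(\BC^\times)^N$. Given $w\in\BQ^N_{>0}$, assign the weight $w_j$ to $x_j$ and the weight $1$ to new variables $y_1,\dots,y_r$. Let $C_w\subset T\times\BA^r$ be cut out by the lowest weight forms of all elements of the ideal $(y_1-f_1,\dots,y_r-f_r)$, and let $\pr\colon T\times\BA^r\to\BA^r$ be the projection.

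\begin{thm}[Theorem \ref{thm:weights}]\label{C}
For every fat point $X$,
\[
\nu_X=\sum_{w\in\BQ_{>0}^N}\ \sum_{V\subset C_w}\mult_V(C_w)\deg(\pr|_V),
\]
where $V$ runs over the irreducible components of $C_w$. Only finitely many terms are nonzero.
\end{thm}

Finally, choose $g_1,\dots,g_N$ generating a reduction of $(f_1,\dots,f_r)$ at the origin; $N$ general linear combinations of the $f_i$ will do. In variables $\xi_1,\dots,\xi_N,z_1,\dots,z_r$, define
\begin{equation}\label{eq:P}
P=\exp\Biggl(-\sum_{\alpha\in\BN^N\smallsetminus\{0\}}\frac{\xi^\alpha}{|\alpha|}\,
\Res_0\frac{(z_1f_1+\dots+z_rf_r)^{|\alpha|}\,dg_1\wedge\dots\wedge dg_N}{g_1^{\alpha_1+1}\cdots g_N^{\alpha_N+1}}\Biggr).
\end{equation}

\begin{thm}[Theorem \ref{thm:residue}]\label{D}
For every fat point $X$, the series $P$ is a polynomial. Its distinct irreducible factors correspond bijectively to the components of the exceptional divisor of $\Bl_X\BA^N$, and their exponents are the multiplicities of these components. In particular, $\nu_X$ is the number of irreducible factors of $P$, counted with multiplicity.
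\end{thm}

The count of factors in Theorem \ref{D} is inherent in the problem: by Example \ref{ex:factors}, Behrend numbers compute the number of irreducible factors of an arbitrary form. Theorem \ref{D} also implies that $\nu_X$ is upper semicontinuous in families of constant Hilbert--Samuel multiplicity (Corollary \ref{cor:usc}). We do not treat schemes of positive dimension.

\subsection{Sources of the methods}
For $N=2$, Theorem \ref{A} can also be deduced from Zariski's theory of complete ideals, as in \cite[\S 3]{PSU}, and its length formula is that of Hoskin and Deligne \cite[Ch.~14]{HSw}. The new case is $N\geq3$. See \cite{DC} for length formulas for finitely supported complete ideals in higher dimension. Lemma \ref{lem:trunc} is in the spirit of the regularity bounds of Conca and Herzog for products of ideals \cite{CH}.

The sets \eqref{eq:B} come from the lifting used by Huber and Sturmfels to count affine roots of square systems \cite{HSt}; see also \cite{HJS}. The proof of Theorem \ref{B} uses the theorems of Bernstein \cite{Ber} and Khovanskii \cite{Kho}, and a root count for solvable overdetermined systems due to Monin \cite{Mon}. Theorem \ref{C} is an analogue for normal cones of the tropical pushforward formula of Sturmfels and Tevelev \cite{ST}; compare \cite{BPR}. The polynomial $P$ is a specialisation of the Chow form of the exceptional divisor. Characteristic polynomials over a reduction were used by Hickel \cite{Hic} to compute the asymptotic Samuel function.

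\subsection{Organisation of contents}
Section \ref{sec:back} states the results that we quote. Section \ref{sec:towers} proves Theorem \ref{A}. Section \ref{sec:initial} proves Theorem \ref{C}, from which Theorem \ref{B} is deduced in Section \ref{sec:sparse}. Section \ref{sec:res} proves Theorem \ref{D}.

\begin{conventions}
The base field is $\BC$, and varieties are integral. We write $R$ for the coordinate ring of $\BA^N$ and $\mm$ for the ideal of the origin. Polynomials \emph{define a fat point $X$ at the origin} if the origin is an isolated common zero and $X$ is the corresponding connected component of their zero scheme. An ideal is \emph{normal} if all its powers are integrally closed. For a morphism $\varphi$ defined on a variety $V$, we write $\deg(\varphi|_V)$ for the degree of $V\to\overline{\varphi(V)}$ if this map is generically finite, and $0$ otherwise. We put $\varphi_*[V]=\deg(\varphi|_V)[\overline{\varphi(V)}]$, even if $\varphi$ is not proper. \emph{General} means in a dense Zariski open set. Numbered references to \cite{GR} are to the arXiv version.
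\end{conventions}

\section{Background material}\label{sec:back}

\subsection{Multiplicities and valuations}
The normal cone $C_X$ of a fat point $X\subset\BA^N$ has pure dimension $N$, and
\begin{equation}\label{eq:nu}
\nu_X=\sum_{D\subset C_X}\mult_D(C_X),
\end{equation}
the sum being over irreducible components. These correspond to the components of the exceptional divisor $E_X\subset\Bl_X\BA^N$, with the same multiplicities \cite[Lemma 3.1]{GR}. Equations $f_1,\dots,f_r$ for $X$ embed $C_X$ in $X\times\BA^r$, so we regard each $D$ as a subvariety of $\BA^r$.

By a \emph{valuation} we mean a discrete valuation with value group $\BZ$ that is trivial on $\BC$. Its residue field is denoted by $\kappa(v)$.

\begin{lemma}[{\cite[Ex.~1.2.3]{Ful}}]\label{lem:val}
Let $h\neq0$ be a regular function on a variety $Y$, and let $V$ be a component of its zero scheme. There are finitely many valuations $v$ of $\BC(Y)$ with centre $V$, and
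\[
\mult_V\{h=0\}=\sum_v v(h)\,[\kappa(v):\BC(V)].
\]
\end{lemma}

\subsection{Sparse systems}
Let $M$ be a lattice and $T_M$ the torus with character lattice $M$. Let $(B_i)_{i\in E}$ be a finite family of nonempty finite subsets of $M$, and let $\BC^{B_i}$ be the space of Laurent polynomials with exponents in $B_i$. For $J\subset E$, define $L_J$, $\overline L_J$ and the \emph{defect} $\delta(J)=\rk L_J-|J|$ as in the introduction. Since $L_{J\cup J'}=L_J+L_{J'}$ and $L_{J\cap J'}\subset L_J\cap L_{J'}$, we have
\begin{equation}\label{eq:sub}
\delta(J\cup J')+\delta(J\cap J')\leq\delta(J)+\delta(J').
\end{equation}
Mixed volumes are those of convex hulls, normalised to equal $1$ on copies of a unimodular simplex. To compute one in a sublattice we translate the sets into it, and in a quotient lattice we take their images. The empty mixed volume is $1$.

\begin{theorem}[Bernstein \cite{Ber}, Khovanskii \cite{Kho}; see also \cite{Zhi}]\label{thm:BK}
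Let $\Gamma\subset T_M$ be the zero scheme of a general member of $\prod_{i\in E}\BC^{B_i}$.
\begin{enumerate}
\item $\Gamma$ is nonempty if and only if $\delta(J)\geq0$ for all $J\subset E$. In that case it is smooth of pure codimension $|E|$.
\item If $|E|=\rk M$, then $\Gamma$ consists of $\MV_M(B_i\mid i\in E)$ points.
\item If $\delta(J)>0$ for all nonempty $J\subset E$, then $\Gamma$ is irreducible.
\end{enumerate}
\end{theorem}

\subsection{Reductions and residues}\label{sec:red}
Let $\OO=\BC\{x_1,\dots,x_N\}$ and let $I\subsetneq\OO$ have finite colength. Elements $g_1,\dots,g_N\in I$ generate a \emph{reduction} of $I$ if $I^{k+1}=(g)I^k$ for some $k$. General linear combinations of generators of $I$ have this property. The colength of $(g)$ is always at least the Hilbert--Samuel multiplicity $e$ of $I$. By a theorem of Rees, equality holds exactly when $(g)$ is a reduction. For these facts see \cite[Ch.~8 and 11]{HSw}.

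If $(g)$ is a reduction, then $\OO$ is free of rank $e$ over $\OO'=\BC\{g_1,\dots,g_N\}$. Cauchy's formula for the Taylor coefficients of the trace of $h\in\OO$ reads
\begin{equation}\label{eq:trace}
\Tr_{\OO/\OO'}(h)=\sum_{\alpha\in\BN^N}g^\alpha\,\Res_0\frac{h\,dg_1\wedge\dots\wedge dg_N}{g_1^{\alpha_1+1}\cdots g_N^{\alpha_N+1}},
\end{equation}
where $\Res_0$ is the Grothendieck residue \cite[Ch.~5, \S\S 1--2]{GH}.

\section{Products of towers in any dimension}\label{sec:towers}

Choose linear coordinates $t,x_1,\dots,x_{N-1}$ such that $t$ is nonzero on the tangent line of every nonreduced $Z_k$. In this section $x$ stands for $(x_1,\dots,x_{N-1})$. The ideal of $Z_k$ is then
\begin{equation}\label{eq:std}
I_k=\bigl(t^{a_k},\,x-\gamma_k(t)\bigr),\qquad \gamma_k\in\BC[t]^{N-1},
\end{equation}
with $a_k=\ell(Z_k)$ and $\gamma_k(0)=0$. Put $I=I_1\cdots I_s$ and $X=V(I)$.

\subsection{Length and normality}
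Let $R_{\leq d}\subset R$ consist of the polynomials of degree at most $d$ in $x$, with no restriction on $t$. Let $\Lambda_k\subset R_{\leq1}$ be the $\BC[t]$-span of the $N$ generators in \eqref{eq:std}. Multiplying generators of the form $x_j-\gamma_{k,j}(t)$ gives the following fact about a product $J$ of $p$ ideals of the form \eqref{eq:std}.
\begin{itemize}
\item[$(*)$] If $h\in R$ is homogeneous of degree $d\geq p$ in $x$, there is $\widetilde h\in J$ with $\widetilde h-h\in R_{\leq d-1}$.
\end{itemize}

\begin{lemma}\label{lem:trunc}
For ideals of the form \eqref{eq:std}, with arbitrary $a_k\geq0$ and arbitrary $\gamma_k$, one has
\[
(I_1\cdots I_s)\cap R_{\leq s}=\Lambda_1\cdots\Lambda_s.
\]
\end{lemma}

\begin{proof}
The inclusion $\supset$ is clear. We prove the other by induction on $s$; for $s=0$ both sides are $\BC[t]$. Translating $x$ by $\gamma_s(t)$, we may assume $I_s=(t^a,x)$. Put $J=I_1\cdots I_{s-1}$, and consider
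\[
f=t^ab_0+\sum_{j\geq1}x_jb_j\in R_{\leq s},\qquad b_0,b_j\in J.
\]
All degrees below are degrees in $x$.

Suppose that $b_0$ has degree $d\geq s$. Write its top form as $\sum_jx_jh_j$, with $h_j$ homogeneous of degree $d-1$. Using $(*)$, replace $b_0$ by $b_0-\sum_jx_j\widetilde h_j$ and $b_j$ by $b_j+t^a\widetilde h_j$. This preserves $f$ and lowers $\deg b_0$. So we may assume $b_0\in R_{\leq s-1}$.

Suppose next that $d=\max_{j\geq1}\deg b_j\geq s$, and let $b_j^*$ be the part of $b_j$ of degree $d$. Since $f\in R_{\leq s}$, we have $\sum_jx_jb_j^*=0$. By exactness of the Koszul complex, $b_j^*=\sum_lx_lh_{jl}$ for a skew-symmetric matrix $(h_{jl})$ of forms of degree $d-1$. Choose the elements $\widetilde h_{jl}\in J$ skew-symmetric too, and replace $b_j$ by $b_j-\sum_lx_l\widetilde h_{jl}$. This preserves $f$ and lowers $d$.

Eventually all the $b_j$ lie in $J\cap R_{\leq s-1}=\Lambda_1\cdots\Lambda_{s-1}$, which proves the lemma.
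\end{proof}

\begin{prop}\label{prop:length}
The ideal $I$ is normal, and $\ell(X)=\sum_{W\in\mathcal T}\binom{m_W+N-1}{N}$.
\end{prop}

\begin{proof}
The powers of $I$ are products of the same kind. It is therefore enough to prove that $I$ is integrally closed and has the stated colength. We use induction on $\sum_ka_k$, starting from the empty product. Put
\[
I_k'=\bigl(t^{a_k-1},\,x-\gamma_k(t)/t\bigr),\qquad I'=I_1'\cdots I_s',
\]
and define $\sigma\colon\mm^s\to R$ by $\sigma(f)=t^{-s}f(t,tx)$. Then $\sigma(I)\subset I'$. On monomials one sees that $\sigma$ maps $\mm^s\cap R_{\leq s}$ bijectively onto $R_{\leq s}$. By Lemma \ref{lem:trunc}, it maps $I\cap R_{\leq s}$ onto $I'\cap R_{\leq s}$. By $(*)$ we have $R=I+R_{\leq s}=I'+R_{\leq s}$. Since $I\subset\mm^s$, it follows that $\sigma$ induces an isomorphism of vector spaces
\begin{equation}\label{eq:sigma}
\mm^s/I\xrightarrow{\ \sim\ }R/I'.
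\end{equation}
Hence $\dim R/I=\binom{s+N-1}{N}+\dim R/I'$. The binomial coefficient is the term of the formula indexed by the reduced origin.

Discard the factors $I_k'$ equal to $R$ and group the others by their support. This writes $I'$ as an intersection of pairwise comaximal ideals, to which the inductive hypothesis applies after a translation. The rule
\[
V(t^a,x-\gamma)\longmapsto V(t^{a-1},x-\gamma/t)
\]
is a bijection from the members of $\mathcal T$ of length at least $2$ to the nonempty subschemes of the $V(I'_k)$, and it preserves the numbers $m_W$. This gives the length formula.

By induction $I'$ is also integrally closed. If $f$ is integral over $I$, then $f\in\mm^s$ and $\sigma(f)$ is integral over $I'$. So $\sigma(f)\in I'$, and $f\in I$ by \eqref{eq:sigma}.
\end{proof}

\subsection{The Behrend number of a product of towers}

\begin{theorem}\label{thm:towers}
The components of $E_X$ are in bijection with $\mathcal W$. The component indexed by $W$ has multiplicity $\sum_k\ell(W\cap Z_k)$.
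\end{theorem}

\begin{proof}
On the blowup of the origin, $I_k$ generates the ideal of the exceptional divisor times a second ideal. The latter equals $I_k'$ in the chart $(t,x)\mapsto(t,tx)$ and is the unit ideal at every point outside this chart. Blow up the points supporting the $I'_k$, and repeat. We obtain a smooth variety $Y\to\BA^N$ on which every $I_k$ becomes invertible. Its exceptional prime divisors $F_W$ are indexed by $W\in\mathcal T$. If $W=V(t^a,x-\gamma)$, then at its generic point $F_W$ is the divisor $t=0$ in the coordinates $(t,u)$ given by
\[
x=\gamma(t)+t^au,\qquad u=(u_1,\dots,u_{N-1}).
\]
In these coordinates the generators of $I_k$ are
\begin{equation}\label{eq:gens}
t^{a_k},\qquad t^au+\gamma(t)-\gamma_k(t).
\end{equation}
So $I_k$ vanishes along $F_W$ to order $c_k=\min\{a_k,a,\ord_t(\gamma-\gamma_k)\}=\ell(W\cap Z_k)$.

The induced morphism $\rho\colon Y\to\Bl_X\BA^N$ is proper and birational. By the projection formula,
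\begin{equation}\label{eq:push}
[E_X]=\sum_{W\in\mathcal T}\Bigl(\sum_k\ell(W\cap Z_k)\Bigr)\rho_*[F_W].
\end{equation}
The generators \eqref{eq:std} embed $\Bl_X\BA^N$ in $\BA^N\times(\BP^{N-1})^s$. To find the $k$-th component of $\rho|_{F_W}$, divide \eqref{eq:gens} by $t^{c_k}$ and set $t=0$. When $W\subset Z_k$, let $p_k\in\BA^{N-1}$ be the value of $t^{-a}(\gamma_k-\gamma)$ at $t=0$. There are three cases.
\begin{itemize}
\item If $W\not\subset Z_k$, then $c_k<a$ and the component is constant.
\item If $W=Z_k$, it is the birational map $u\mapsto[1:u-p_k]$.
\item If $W\subsetneq Z_k$, it is $u\mapsto[0:u-p_k]$, the projection from the point $p_k$.
\end{itemize}
Thus $\rho|_{F_W}$ is birational onto its image if $W$ is one of the $Z_k$. Suppose it is not. For $N=2$ all the projections are constant, so $F_W$ is contracted. Let $N\geq3$. If all the centres $p_k$ coincide, then $\rho$ contracts the lines through this centre. If $p_j\neq p_k$ for some $j,k$, then a general $u$ is the only common point of the lines joining it to $p_j$ and to $p_k$, so $\rho|_{F_W}$ is birational onto its image. Finally, $p_j\neq p_k$ holds exactly when $Z_j\cap Z_k=W$.

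Hence $\rho_*[F_W]$ is a prime divisor for $W\in\mathcal W$, and is zero otherwise. By Proposition \ref{prop:length} the blowup is normal, so $\rho$ is an isomorphism over the generic point of every divisor. These prime divisors are therefore distinct, and \eqref{eq:push} proves the theorem.
\end{proof}

This completes the proof of Theorem \ref{A}.

\begin{example}
For nested $Z_k$ of lengths $i_1,\dots,i_s$, we get $\nu_X=\sum_{j,k}\min\{i_j,i_k\}$ in every dimension. For $s\geq2$ schemes of length $2$ with distinct tangent lines, we get $s(s+1)$ if $N=2$ and $s(s+2)$ if $N\geq3$. The case $s=2$, $N=3$ is the example of \cite[\S 8]{GR}, where $\nu_X=8$. The additional component found there is indexed by $Z_1\cap Z_2$.
\end{example}

\begin{remark}
Theorem \ref{A} corrects the formula of \cite[Thm.~4.17(2)]{GR} for two complete planar towers with a common tangent. Take $K_\pm=\mm\cdot(x,y^2)\cdot(x\pm y^2,y^3)$. For $K_+K_-$ we find $6+10+11+11=38$, whereas that formula gives $34$. It counts $1$ in place of $\ell(W\cap Z_k)$ when $Z_k$ comes from one tower and $W$ belongs only to the other.
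\end{remark}

\section{The Behrend function of a fat point via initial forms}\label{sec:initial}

Let $f_1,\dots,f_r$ be nonzero polynomials defining a fat point $X$ at the origin, and let $C_w\subset T\times\BA^r$ be as in the introduction.

\subsection{The general formula}
Choose an integer $q\geq1$ with $qw\in\BZ^N$. In the field $\BC(x,\tau)$, put $u_j=x_j/\tau^{qw_j}$ and $y_i=f_i/\tau^q$. The subring generated by the $u_j^{\pm1}$, the $y_i$ and $\tau$ defines a variety
\[
M_{q,w}=\Spec\BC[u^{\pm1},y,\tau]\subset T\times\BA^r\times\BA^1
\]
of dimension $N+1$, with function field $\BC(x,\tau)$. Its ideal is homogeneous when $u_j,y_i,\tau$ have degrees $qw_j,q,-1$. The homogeneous elements of this ideal are the expressions $\tau^{-m}h(\tau^{qw}u,\tau^qy)$ that contain no negative power of $\tau$, where $h(x,y)$ lies in the ideal of the graph of $f$. Setting $\tau=0$ in such an expression gives zero or the lowest weight form of $h$. So the fibre of $M_{q,w}$ over $\tau=0$ is $C_w$. In particular, $C_w$ is empty or of pure dimension $N$.

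\begin{theorem}\label{thm:weights}
One has $\pr_*[C_w]=0$ for all but finitely many $w$, and
\[
[C_X]=\sum_{w\in\BQ^N_{>0}}\pr_*[C_w]
\]
as $N$-cycles on $\BA^r$.
\end{theorem}

\begin{proof}
For $q\geq1$, let $M_q=\Spec\BC[x,y,\tau]$, where again $y_i=f_i/\tau^q$. Then $M_1$ is the deformation to the normal cone of $V(f_1,\dots,f_r)$, and $M_q$ is its base change along $\tau\mapsto\tau^q$. So $C_X$ is the connected component of $\{\tau=0\}\subset M_q$ lying over the origin.

Let $\mathcal V_q$ be the set of valuations $v$ of $\BC(x,\tau)$ such that
\[
v(\tau)>0,\qquad v(x_j)>0\ \text{ for all }j,\qquad v(y_i)\geq0\ \text{ for all }i,
\]
and such that the residues of the $y_i$ generate a subfield $\BC(\bar y)\subset\kappa(v)$ of transcendence degree $N$. These are exactly the valuations whose centre on $M_q$ is a component of $C_X$. That component is the subvariety $D_v\subset\BA^r$ with generic point $\bar y$. By Lemma \ref{lem:val}, the set $\mathcal V_q$ is finite and
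\begin{equation}\label{eq:valsum}
[C_X]=\sum_{v\in\mathcal V_q}v(\tau)\,[\kappa(v):\BC(\bar y)]\,[D_v].
\end{equation}
Define the \emph{weight} of $v\in\mathcal V_q$ to be the vector $\bigl(v(x_j)/v(\tau^q)\bigr)_j\in\BQ^N_{>0}$. The restriction of $v$ to $\BC(M_1)=\BC(x,\tau^q)$ is a positive multiple of a member of $\mathcal V_1$ with the same weight. So the weights, for all $q$, lie in one finite set $\Omega$.

Now fix $w$, and fix $q$ with $qw\in\BZ^N$. The centre of a valuation $v$ on $M_{q,w}$ is a component $V$ of $C_w$ with $\deg(\pr|_V)\neq0$ if and only if $v(\tau)>0$, all $v(u_j)=0$, all $v(y_i)\geq0$, and $\BC(\bar y)$ has transcendence degree $N$. These conditions say that $v$ belongs to $\mathcal V_q$ and has weight $w$. In that case $\overline{\pr(V)}=D_v$, and
\[
[\kappa(v):\BC(V)]\cdot\deg(\pr|_V)=[\kappa(v):\BC(\bar y)].
\]
Applying Lemma \ref{lem:val} on $M_{q,w}$, we see that $\pr_*[C_w]$ is the sum of the terms of weight $w$ in \eqref{eq:valsum}. It therefore vanishes for $w\notin\Omega$. To conclude, choose $q$ with $q\Omega\subset\BZ^N$ and sum over $\Omega$.
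\end{proof}

Let $\nu_w$ be the sum of the coefficients of $\pr_*[C_w]$. By \eqref{eq:nu} we have $\nu_X=\sum_w\nu_w$, which is Theorem \ref{C}.

\subsection{Computing the local terms}
Let $f_i^w$ be the lowest weight form of $f_i$, and let $h_i$ be its weight. Put $S=\{i\mid h_i<1\}$ and $Q=\{i\mid h_i=1\}$, and define
\[
\Gamma_w=V(f_i^w\mid i\in S)\subset T,\qquad\varphi_w=(f_i^w)_{i\in Q}\colon T\to\BA^Q.
\]

\begin{prop}\label{prop:ci}
If $\Gamma_w$ is empty or has pure codimension $|S|$, then
\[
\nu_w=\sum_{V\subset\Gamma_w}\mult_V(\Gamma_w)\deg(\varphi_w|_V),
\]
where $V$ runs over the components of $\Gamma_w$.
\end{prop}

\begin{proof}
Let $M'\subset T\times\BA^r\times\BA^1$ be the zero scheme of the regular functions
\[
G_i=\tau^{-q\min\{1,h_i\}}\bigl(\tau^qy_i-f_i(\tau^{qw}u)\bigr),\qquad 1\leq i\leq r.
\]
It agrees with $M_{q,w}$ where $\tau\neq0$. Its fibre over $\tau=0$ is given by $f_i^w=0$ for $i\in S$, by $y_i=f_i^w$ for $i\in Q$, and by $y_i=0$ for the other $i$. This fibre is isomorphic to $\Gamma_w\times\BA^S$, so it is empty or of codimension $r+1$. Hence $G_1,\dots,G_r,\tau$ is a regular sequence at each of its points. Thus $\tau$ is a nonzerodivisor on $M'$, and $M'=M_{q,w}$. We conclude that $C_w\cong\Gamma_w\times\BA^S$, with $\pr$ corresponding to $\varphi_w\times\mathrm{id}$.
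\end{proof}

\begin{example}\label{ex:factors}
Let $N\geq2$, let $F$ be a nonconstant form with $k$ irreducible factors counted with multiplicity, and let $d>\deg F$. We claim that the ideal $(F)+\mm^d$ has Behrend number $dk$.

Choose linear coordinates in which $F$ contains a pure power of every variable. As generators take $F$ and the monomials of degree $d$. If some $w_j<1/d$, then $\Gamma_w$ is empty. Otherwise $F$ is the only generator that can have weight less than $1$, so Proposition \ref{prop:ci} applies to every $w$. Suppose all $w_j\geq1/d$, with equality for exactly $p$ indices. The image $\pr(C_w)$ has dimension at most $1$ if $p=0$. It has dimension at most $p$ if $p>0$, since then $F^w$ and $\varphi_w$ involve only those $p$ variables. So only $w=(1/d,\dots,1/d)$ contributes.

For this weight, $\Gamma_w$ is the divisor of $F$ in $T$, and no factor of $F$ is a variable. The map $\varphi_w$ is the quotient by the scalar action of the $d$-th roots of unity. It has degree $d$ on every component, which proves the claim.
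\end{example}

\section{The general sparse case}\label{sec:sparse}

We keep the notation \eqref{eq:B}--\eqref{eq:mu}.

\subsection{Admissible weights}\label{sec:adm}
Suppose that $\delta\geq0$ on the subsets of $S$. By \eqref{eq:sub}, the subsets of $S$ of defect $0$ are closed under union. So there is a largest one, $J_0$.

The full set $\{1,\dots,r\}$ always has defect at most $N-r$. If $w$ is admissible, then equality holds and $N-r$ is the minimum of $\delta$. By \eqref{eq:sub}, the sets attaining the minimum are closed under intersection. So there is a smallest one containing $J_0$, namely $J_1$. We have $\rk\overline L_{J_0}=|J_0|$ and $N-\rk\overline L_{J_1}=r-|J_1|$, so the mixed volumes in \eqref{eq:mu} are defined.

Only finitely many families $(B_i)$ occur as $w$ varies. The family determines $\langle w,-\rangle$ on $L_{\{1,\dots,r\}}$, and this lattice has rank $N$ when $w$ is admissible. So there are finitely many admissible weights.

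\subsection{Systems with a prescribed root}
The following count is due to Monin \cite{Mon}. We give a proof of the version that we need.

\begin{lemma}\label{lem:root}
Let $(B_i)_{i\in E}$ be nonempty finite subsets of a lattice $M$ of rank $n$. Let $K_i\subset\BC^{B_i}$ be the subspace of polynomials vanishing at $1\in T_M$. Let $\Gamma\subset T_M$ be the zero set of a general member $g$ of $K=\prod_iK_i$.
\begin{enumerate}
\item If $\delta(J)<n-|E|$ for some $J$, then $\Gamma$ has positive dimension at $1$.
\item Otherwise, let $J_1$ be the smallest set with $\delta(J_1)=n-|E|$. Then $\Gamma$ is finite, of cardinality
\[
[\overline L_{J_1}:L_{J_1}]\cdot\MV_{M/\overline L_{J_1}}(B_i\mid i\notin J_1).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Let $G_J\subset T_M$ be the common kernel of the characters in $L_J$. It has dimension $n-\rk L_J$, and each $g_i$ with $i\in J$ vanishes identically on it. The other $|E|-|J|$ equations vanish at $1$. So $\Gamma$ has dimension at least $n-|E|-\delta(J)$ at $1$, which proves (1).

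For (2), put $G=G_{J_1}$. We first show that $\Gamma\subset G$. For $z\notin G$, the set $J(z)=\{i\in J_1\mid z\in G_{\{i\}}\}$ is a proper subset of $J_1$. For $i\in J_1\smallsetminus J(z)$, the equation $g_i(z)=0$ is a nontrivial linear condition on $K_i$. Fix $J\subsetneq J_1$, and consider the pairs $(g,z)\in K\times T_M$ with $J(z)=J$ and $g_i(z)=0$ for all $i\in J_1$. They form a set of dimension at most
\[
\dim K+\dim G_J-|J_1\smallsetminus J|=\dim K+\dim G+\delta(J_1)-\delta(J)<\dim K+\dim G.
\]
The fibres of this set over $K$ are unions of cosets of $G$, so it does not dominate $K$. Hence $\Gamma\subset G$.

It remains to count the common zeros in $G$ of the $g_i$ with $i\notin J_1$. The group $G$ consists of $[\overline L_{J_1}:L_{J_1}]$ cosets of a torus with character lattice $M/\overline L_{J_1}$, of rank $|E\smallsetminus J_1|$. Apply Theorem \ref{thm:BK}(2) on each coset. We get a dense open subset $U\subset\prod_{i\notin J_1}\BC^{B_i}$ whose members have the stated number of zeros in $G$. Replacing $U$ by the union of its $G$-translates, we may assume that it is $G$-invariant.

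In $M/\overline L_{J_1}$, a set $J\subset E\smallsetminus J_1$ has defect $\delta(J\cup J_1)-\delta(J_1)\geq0$. So the number of zeros is positive, by Theorem \ref{thm:BK}(1). Translating a zero to $1$, we see that $U$ meets the vector space $\prod_{i\notin J_1}K_i$. It therefore meets it in a dense open subset.
\end{proof}

\subsection{The formula}

\begin{theorem}\label{thm:sparse}
Suppose that a general $f\in\prod_i\BC^{A_i}$ defines a fat point $X$ at the origin. For general $f$, one has $\nu_w=\mu(w)$ for every admissible $w$, and $\nu_w=0$ for every other $w$. Consequently $\nu_X$ is the sum of the $\mu(w)$ over the admissible weights.
\end{theorem}

\begin{proof}
The scheme $\Gamma_w$ and the map $\varphi_w$ depend on $w$ only through the family $(B_i)$, and there are finitely many such families. So we may fix $w$ before choosing $f$. By Theorem \ref{thm:BK}(1), $\Gamma_w$ is empty or smooth of codimension $|S|$. Proposition \ref{prop:ci} gives
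\[
\nu_w=\sum_{V\subset\Gamma_w}\deg(\varphi_w|_V).
\]
If the first condition in \eqref{eq:adm} fails, then $\Gamma_w$ is empty. Assume from now on that it holds.

\smallskip
\textbf{Step 1: the components.} Let $H\subset T$ be the subtorus with character lattice $M=\BZ^N/\overline L_{J_0}$. After division by monomials, the $f_i^w$ with $i\in J_0$ form a general square system on $T/H$. Their zero set in $T$ is thus a union of $\MV_{\overline L_{J_0}}(B_i\mid i\in J_0)$ cosets of $H$.

Put $E=\{1,\dots,r\}\smallsetminus J_0$, and for $i\in E$ let $B_i'$ be the image of $B_i$ in $M$. The defect function of this family is
\[
\delta'(J)=\delta(J\cup J_0),\qquad J\subset E.
\]
By maximality of $J_0$, it is positive on the nonempty subsets of $S\smallsetminus J_0$. Once the $f_i$ with $i\in J_0$ are fixed, the $f_i^w$ with $i\in S\smallsetminus J_0$ restrict on each of the cosets to general polynomials with exponents in $B_i'$. By Theorem \ref{thm:BK}(1) and (3), each coset meets $\Gamma_w$ in exactly one irreducible component. This is a constructible condition on $f$, so it holds for general $f$. The number of components of $\Gamma_w$ is therefore the first factor in \eqref{eq:mu}.

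\smallskip
\textbf{Step 2: the fibres.} Let $V$ be a component of $\Gamma_w$ and let $z\in V$, so that $V=\Gamma_w\cap zH$. For $i\in E$, define a function on $H$ by
\[
g_i(\eta)=\begin{cases}f_i^w(z\eta)-f_i^w(z)&\text{if }h_i\leq1,\\0&\text{if }h_i>1.\end{cases}
\]
The fibre of $\varphi_w|_V$ through $z$ is the translate by $z$ of the zero set of $g=(g_i)_{i\in E}$. Each $g_i$ lies in the subspace $K_i\subset\BC^{B_i'}$ of polynomials vanishing at $1$.

We check that $g$ is general when $f$ and $z$ are. The incidence variety
\[
\mathcal I=\{(f,z)\mid f_i^w(z)=0\text{ for all }i\in S\}
\]
is a vector bundle over $T$, so it is irreducible. The morphism $\mathcal I\to\prod_{i\in E}K_i$ sending $(f,z)$ to $g$ is surjective, already on the fibre $z=1$. So the conclusion of Lemma \ref{lem:root} holds for $g$ whenever $(f,z)$ lies outside a proper closed subset of $\mathcal I$. Over a general $f$, the fibre of this closed subset has dimension less than $N-|S|$. It therefore contains no component of $\Gamma_w$.

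\smallskip
\textbf{Step 3: the degrees.} We have $\rk M-|E|=N-r$. For every $J\subset\{1,\dots,r\}$, inequality \eqref{eq:sub} gives
\[
\delta(J\cup J_0)\leq\delta(J)-\delta(J\cap J_0)\leq\delta(J).
\]
So $\delta$ and $\delta'$ have the same minimum, and case (2) of Lemma \ref{lem:root} occurs exactly when $w$ is admissible.

If $w$ is not admissible, the general fibres of $\varphi_w|_V$ have positive dimension, so $\nu_w=0$. If $w$ is admissible, the smallest subset of $E$ with $\delta'=N-r$ is $J_1\smallsetminus J_0$. Its lattice in $M$ is $(\overline L_{J_0}+L_{J_1})/\overline L_{J_0}$, with saturation $\overline L_{J_1}/\overline L_{J_0}$. In characteristic zero the degree is the cardinality of a general fibre. By Lemma \ref{lem:root}, $\deg(\varphi_w|_V)$ is thus the product of the last two factors in \eqref{eq:mu}, for every $V$. Hence $\nu_w=\mu(w)$. The last assertion follows from Theorem \ref{thm:weights}.
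\end{proof}

\subsection{Examples}

\begin{example}[Monomial ideals]
Let $A_i=\{a_i\}$. The first condition in \eqref{eq:adm} forces $S=\emptyset$. The second then says that the $a_i$ with $\langle w,a_i\rangle=1$ span $\BQ^N$. So the admissible weights correspond to the compact facets $\Phi$ of the Newton polyhedron. A mixed volume of segments is the absolute value of a determinant, so the factors of \eqref{eq:mu} combine into one index:
\[
\nu_X=\sum_{\Phi}\Bigl[\BZ^N:\sum_{a_i\in\Phi}\BZ a_i\Bigr].
\]
This is the case settled in \cite{PSU,Rez}.
\end{example}

\begin{example}[Complete intersections]
If $r=N$, then $J_1=J_0$, and the product formula for mixed volumes gives $\mu(w)=\MV_{\BZ^N}(B_1,\dots,B_N)$. Here $\nu_X=\ell(X)$, and we recover the count of the root at the origin by the stable mixed cells of \cite{HSt}.
\end{example}

\begin{example}[General forms]
Let $X$ be defined by $r\geq N\geq2$ general forms of degrees $1\leq d_1\leq\dots\leq d_r$. Then
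\[
\nu_X=\begin{cases}d_N&\text{if }r>N\text{ and }d_{N-1}=d_N=d_{N+1},\\ d_1\cdots d_N&\text{otherwise.}\end{cases}
\]
Indeed, the $B_i$ involve only the variables of least weight, so an admissible weight has the form $(1/c,\dots,1/c)$. Let $p$ and $p'$ be the numbers of indices with $d_i<c$ and with $d_i\leq c$. Conditions \eqref{eq:adm} amount to $p\leq N-1$ and $p'\geq N$, so $c=d_N$.

If $p=N-1$, then $J_0=S$. The first factor of \eqref{eq:mu} is $d_1\cdots d_{N-1}$, and the other two have product $d_N$. If $p<N-1$, then $J_0=\emptyset$, and there are two subcases. For $p'=N$ we have $J_1=\{i\mid d_i>c\}$, and $\mu(w)$ is the B\'ezout number $d_1\cdots d_N$. For $p'>N$ we have $J_1=\{1,\dots,r\}$, and $\mu(w)$ is the index $d_N$.
\end{example}

\section{The Behrend function of a fat point via residues}\label{sec:res}

Let $f_1,\dots,f_r$ define an arbitrary fat point $X$ at the origin, and put $I=(f_1,\dots,f_r)\subset\OO$. We use the notation $g_j$, $e$ and $\OO'$ of Section \ref{sec:red}.

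\subsection{The general formula}

\begin{theorem}\label{thm:residue}
The series \eqref{eq:P} factors as
\[
P=\prod_{D\subset C_X}P_D^{\,\mult_D(C_X)},
\]
where the $P_D\in\BC[\xi,z]$ are irreducible and pairwise non-proportional. It has degree $e$ in $z$ and total degree $2e$. In particular, it is determined by the residues with $|\alpha|\leq e$.
\end{theorem}

\begin{proof}
\textbf{Step 1: a finite algebra.} Consider the extended Rees algebras
\[
\mathcal A=\OO'[t,g_1/t,\dots,g_N/t]\ \subset\ \mathcal B=\OO[t,f_1/t,\dots,f_r/t].
\]
Since $(g)$ is a reduction of $I$, the domain $\mathcal B$ is a finite $\mathcal A$-module, of generic rank $e$. We have $\Spec\mathcal B/t\mathcal B=C_X$ and $\mathcal A/t\mathcal A=\BC[\xi]$, where $\xi_j$ is the class of $g_j/t$. So the localisation $\mathcal A_{(t)}$ is a discrete valuation ring with residue field $K=\BC(\xi)$, and $\mathcal B\otimes_{\mathcal A}\mathcal A_{(t)}$ is free of rank $e$ over it. The morphism $C_X\to\Spec\BC[\xi]$ is finite, and $C_X$ has pure dimension $N$. Hence
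\begin{equation}\label{eq:artin}
\overline{\mathcal B}=\mathcal B\otimes_{\mathcal A}K=\prod_{D\subset C_X}\OO_{C_X,D},\qquad\dim_K\overline{\mathcal B}=e.
\end{equation}

\smallskip
\textbf{Step 2: traces.} Let $y_i\in\overline{\mathcal B}$ be the class of $f_i/t$. For $z\in\BC^r$, put $F=\sum_iz_if_i$ and $\phi=\sum_iz_iy_i$. The trace of $(F/t)^k$ over $\mathcal A_{(t)}$ equals $t^{-k}\Tr_{\OO/\OO'}(F^k)$. It lies in $\mathcal A_{(t)}$, and modulo $t$ it reduces to $\Tr_{\overline{\mathcal B}/K}(\phi^k)$.

If a power series $a(g)\in\OO'$ has order $m$ and lowest form $a_m$, then $a/t^m$ lies in $\mathcal A$ and reduces to $a_m(\xi)\neq0$. Therefore $\Tr_{\OO/\OO'}(F^k)$ has order at least $k$, and its part of degree $k$, evaluated at $\xi$, is $\Tr_{\overline{\mathcal B}/K}(\phi^k)$. By \eqref{eq:trace},
\[
\Tr_{\overline{\mathcal B}/K}(\phi^k)=\sum_{|\alpha|=k}\xi^\alpha\Res_0\frac{F^k\,dg_1\wedge\dots\wedge dg_N}{g_1^{\alpha_1+1}\cdots g_N^{\alpha_N+1}}.
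\]
Both sides are polynomial in $z$, so we may now regard the $z_i$ as variables. In $K[[z]]$ we obtain
\[
P=\exp\Bigl(-\sum_{k\geq1}\frac{\Tr(\phi^k)}{k}\Bigr)=\det(1-\phi).
\]

\smallskip
\textbf{Step 3: the factors.} The ring $\OO_{C_X,D}$ has a composition series with $\mult_D(C_X)$ quotients, each isomorphic to $\BC(D)$. So \eqref{eq:artin} gives the stated factorisation, with
\[
P_D=\prod_{\sigma}\Bigl(1-\sum_iz_i\,\sigma(y_i|_D)\Bigr).
\]
Here $\sigma$ runs over the $K$-embeddings of $\BC(D)$ in an algebraic closure $\overline K$.

The functions $y_i|_D$ generate the field $\BC(D)$ over $\BC$. So the linear factors of $P_D$ are nonconstant and distinct. The Galois group of $\overline K/K$ permutes them transitively, so $P_D$ is irreducible in $K[z]$. Its coefficients are integral over $\BC[\xi]$, hence lie in $\BC[\xi]$. Its constant term in $z$ is $1$, so by Gauss's lemma it is irreducible in $\BC[\xi,z]$. The coefficients of any linear factor give a generic point of $D\subset\BA^r$, so $P_D$ determines $D$. The $P_D$ are thus distinct, and they are non-proportional because their constant terms agree.

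Finally, $P$ is a product of $e$ factors of degree $1$ in $z$. By \eqref{eq:P}, each of its monomials has the same degree in $\xi$ as in $z$. This gives the assertions on degrees.
\end{proof}

Together with \eqref{eq:nu}, this proves Theorem \ref{D}.

\begin{example}
For $f=(x_1^2,x_2^2,x_1x_2)$ and $g=(x_1^2,x_2^2)$, one finds
\[
P=\bigl((1-z_1\xi_1-z_2\xi_2)^2-z_3^2\xi_1\xi_2\bigr)^2,
\]
so $\mm^2$ has Behrend number $2$. Omitting the last generator amounts to setting $z_3=0$. Then $P$ becomes a fourth power, and $(x_1^2,x_2^2)$ has Behrend number $4$.
\end{example}

\subsection{Behrend numbers in families}
The Behrend number can drop under specialisation. For instance, it equals $3$ for $(x^2+by,xy,y^2)$ when $b\neq0$, and $2$ when $b=0$. This cannot happen if the Hilbert--Samuel multiplicity stays constant.

\begin{corollary}\label{cor:usc}
Let $f_{1,b},\dots,f_{r,b}$ be polynomials of bounded degree whose coefficients depend continuously on a parameter $b$. Suppose that they define fat points $X_b$ at the origin, with ideals of the same Hilbert--Samuel multiplicity $e$. Then every $b_0$ has a neighbourhood on which $\nu_{X_b}\leq\nu_{X_{b_0}}$.
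\end{corollary}

\begin{proof}
Let $g_b$ consist of $N$ linear combinations of the $f_{i,b}$, with constant coefficients, such that $g_{b_0}$ generates a reduction. Fix a closed ball about the origin in which $g_{b_0}$ has no other zero. For $b$ near $b_0$, the system $g_b$ has exactly $e$ zeros in this ball, counted with multiplicity. The origin accounts for at least $e$ of them. So the origin is the only zero, and $g_b$ generates a reduction by Rees's theorem.

The residues in \eqref{eq:P} can then be computed as integrals over the boundary of the fixed ball \cite[Ch.~5, \S 1]{GH}, so they are continuous in $b$. Thus the polynomials $P_b$ vary continuously, and all have degree exactly $2e$. Among polynomials of this exact degree, the products of $k$ nonconstant polynomials form a closed subset. To see this, normalise the factors and pass to convergent subsequences; no factor can lose degree, because the product does not. The claim now follows from Theorem \ref{D}.
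\end{proof}

\begin{thebibliography}{99}

\bibitem{BPR} M.~Baker, S.~Payne and J.~Rabinoff, \emph{Nonarchimedean geometry, tropicalization, and metrics on curves}, Algebr. Geom. \textbf{3} (2016), 63--105.

\bibitem{Beh} K.~Behrend, \emph{Donaldson--Thomas type invariants via microlocal geometry}, Ann. of Math. \textbf{170} (2009), 1307--1338.

\bibitem{Ber} D.~N.~Bernstein, \emph{The number of roots of a system of equations}, Funct. Anal. Appl. \textbf{9} (1975), 183--185.

\bibitem{CH} A.~Conca and J.~Herzog, \emph{Castelnuovo--Mumford regularity of products of ideals}, Collect. Math. \textbf{54} (2003), 137--152.

\bibitem{DC} C.~D'Cruz, \emph{Integral closedness of $MI$ and the formula of Hoskin and Deligne for finitely supported complete ideals}, arXiv:math/0603211.

\bibitem{Ful} W.~Fulton, \emph{Intersection theory}, 2nd ed., Springer, 1998.

\bibitem{GR} M.~Graffeo and A.~T.~Ricolfi, \emph{On the Behrend function and the blowup of some fat points}, Adv. Math. \textbf{415} (2023), 108896; arXiv:2202.06904.

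\bibitem{GH} P.~Griffiths and J.~Harris, \emph{Principles of algebraic geometry}, Wiley, 1978.

\bibitem{HJS} M.~I.~Herrero, G.~Jeronimo and J.~Sabia, \emph{On the multiplicity of isolated roots of sparse polynomial systems}, arXiv:1709.06624.

\bibitem{Hic} M.~Hickel, \emph{Fonction asymptotique de Samuel des sections hyperplanes et multiplicit\'e}, J. Pure Appl. Algebra \textbf{214} (2010), 634--645.

\bibitem{HSt} B.~Huber and B.~Sturmfels, \emph{Bernstein's theorem in affine space}, Discrete Comput. Geom. \textbf{17} (1997), 137--141.

\bibitem{HSw} C.~Huneke and I.~Swanson, \emph{Integral closure of ideals, rings, and modules}, Cambridge University Press, 2006.

\bibitem{Kho} A.~G.~Khovanskii, \emph{Newton polytopes and irreducible components of complete intersections}, Izv. Math. \textbf{80} (2016), 263--284.

\bibitem{Mon} L.~Monin, \emph{Overdetermined systems of equations on toric, spherical, and other algebraic varieties}, arXiv:1902.05119.

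\bibitem{PSU} C.~Polini, A.~Sammartano and B.~Ulrich, \emph{Behrend function and blowup algebras}, arXiv:2608.04713.

\bibitem{Rez} F.~Rezaee, \emph{A quotient formula for the Behrend function}, arXiv:2611.18432.

\bibitem{ST} B.~Sturmfels and J.~Tevelev, \emph{Elimination theory for tropical varieties}, Math. Res. Lett. \textbf{15} (2008), 543--562.

\bibitem{Zhi} A.~Zhizhin, \emph{Irreducibility of toric complete intersections}, arXiv:2409.00188.

\end{thebibliography}

\end{document}
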